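\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Rr}{\mathcal R}
\newcommand{\dU}{d_{U}}
\newcommand{\dI}{d_{I}}
\newcommand{\dFD}{d_{FD}}
\newcommand{\dFC}{d_{FC}}
\newcommand{\dNP}{d_{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\hat f}
\newcommand{\hg}{\hat g}

\title{An Exact Converse to the Stability Theorem for Reeb Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the stability theorem for Reeb graphs can be reversed without loss, on the given domain and at the given function. Consider a continuous function on a closed surface or on a compact manifold of dimension at least three. Every contour tree at universal distance less than $\delta$ from its Reeb graph is induced by a perturbation of size less than $\delta$. The same holds for every Reeb graph without cycles of height less than $2\delta$, and for arbitrary Reeb graphs after adding small handles to the domain. It follows that the natural pseudo-distance between functions on the $2$-sphere equals the functional contortion distance between their contour trees. We also prove that a distance which is stable on just one such manifold is at most twice the universal distance, and that this constant is tight. Merge trees and barcodes admit no converse of this kind, and the distance to the nearest function with a prescribed barcode is NP-hard to approximate even within an exponential factor.
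\end{abstract}

\section{Introduction}

The \emph{Reeb graph} of a real-valued function is obtained by contracting each connected component of each level set to a point \cite{Reeb}. When it has no cycles, as for tame functions on a sphere or a cube, it is called a \emph{contour tree}. Its use in data analysis rests on \emph{stability}: perturbing a function by $\delta$ in the uniform norm moves its Reeb graph by at most $\delta$. This holds for the interleaving distance $\dI$ \cite{dSMP}, for the functional distortion distance $\dFD$ \cite{BGW}, and for the \emph{universal distance} $\dU$, the largest of all stable distances \cite{BLM}. Bauer, Bjerkevik and Fluhr \cite{BBF} determined the optimal constants relating these distances. They also introduced the functional contortion distance $\dFC$ and proved that it equals $\dU$ on contour trees.

Universality is a weak converse to stability. If two Reeb graphs are close in $\dU$, then they are induced by \emph{some} pair of close functions on \emph{some} space, and both are built for the purpose. In an application, however, the domain and the function are the data. Given a function that is known up to an error $\delta$, one wants to know which Reeb graphs the true function can have. Given a desired Reeb graph, one wants to know how much the data must be changed to obtain it. Both questions ask for the value of
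\[
\rho(\hf,G)=\inf\bigl\{\|\hf-\hg\|_\infty \bigm| \hg\colon M\to\R \text{ is piecewise linear (PL) and induces } G\bigr\},
\]
where $\hf\colon M\to\R$ is given. Writing $\Rr\hf$ for the Reeb graph of $\hf$, stability says that $\rho(\hf,G)\ge \dU(\Rr\hf,G)$. A priori, $\rho$ could be much larger, and it could depend on how the level sets of $\hf$ lie in $M$. Our main result is that neither happens unless $G$ has short cycles.

We call a compact connected PL manifold \emph{admissible} if it is a closed surface or has dimension $n\geq3$; in the second case it may have boundary. A \emph{stabilization} $\pi\colon M'\to M$ adds finitely many summands $S^1\times S^{n-1}$ to $M$ and collapses them to points.

\begin{theorem}[Exact converse to stability]\label{thm:main}
Let $M$ be admissible, let $\hf\colon M\to\R$ be continuous, and let $G$ be a Reeb graph.
\begin{enumerate}
\item[(a)] If every cycle of $G$ has height greater than $2\dU(\Rr\hf,G)$, and in particular if $G$ is a contour tree, then
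\[
\rho(\hf,G)=\dU(\Rr\hf,G).
\]
\item[(b)] For arbitrary $G$ and every $\delta>\dU(\Rr\hf,G)$, there are a stabilization $\pi\colon M'\to M$ and a PL function $\hg\colon M'\to\R$ inducing $G$ such that $\|\hf\circ\pi-\hg\|_\infty<\delta$.
\end{enumerate}
\end{theorem}

The height bound in (a) is sharp, and the statement fails on the square. On a domain with first Betti number $\beta_1(M)=0$, only contour trees occur, and the theorem solves the inverse problem completely.

\begin{corollary}\label{cor:ball}
Let $M$ be admissible with $\beta_1(M)=0$, for instance a sphere $S^n$ with $n\ge2$ or a cube $[0,1]^n$ with $n\ge3$. Let $\hf\colon M\to\R$ induce the contour tree $F$. The Reeb graphs of the PL functions $\hg$ with $\|\hf-\hg\|_\infty<\delta$ are exactly the contour trees $G$ with $\dFC(F,G)<\delta$.
\end{corollary}

Thus $\dFC(F,G)$, which is defined from the two trees alone, is the cost of editing \emph{any} function with contour tree $F$, on any such domain, into one with contour tree $G$.

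On the $2$-sphere we obtain more. The \emph{natural pseudo-distance} \cite{DF}, or \emph{Fr\'echet distance}, of two functions on $M$ is $\dNP(\hf,\hg)=\inf_\varphi\|\hf-\hg\circ\varphi\|_\infty$, where $\varphi$ ranges over the homeomorphisms of $M$. It bounds every stable comparison that is invariant under reparametrization.

\begin{theorem}[Contour trees are a complete metric invariant on the sphere]\label{thm:sphere}
For all continuous $\hf,\hg\colon S^2\to\R$ we have $\dNP(\hf,\hg)=\dU(\Rr\hf,\Rr\hg)$. If the functions induce contour trees $F$ and $G$, then
\[
\dNP(\hf,\hg)=\dFC(F,G).
\]
The continuous functions on $S^2$, taken modulo $\dNP=0$, form the metric completion of the space of contour trees with the distance $\dFC$.
\end{theorem}

Next we consider universality itself on a fixed domain. A distance is \emph{$M$-stable} if it satisfies the stability inequality for PL functions on the single manifold $M$. Let $d_M$ be the largest $M$-stable distance on the Reeb graphs of such functions. Since far fewer inequalities are imposed, $d_M$ might be much larger than $\dU$.

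\begin{theorem}[Tight quasi-universality on a fixed domain]\label{thm:fixed}
For every admissible $M$ we have
\[
\dU\le d_M\le 2\dU .
\]
If all PL functions on $M$ induce contour trees, then $d_M=\dU=\dFC$. For every other admissible $M$, there are Reeb graphs with $d_M(F,G)=2\dU(F,G)>0$.
\end{theorem}

Finally, the converse is a special feature of Reeb graphs. It fails on every admissible manifold for the merge tree of sublevel sets (Example~\ref{ex:merge}). For the barcode $D$ of sublevel sets in degree $0$, define $\rho(\hf,D)$ in the same way as above. Approaching a prescribed barcode is a basic task in topological optimization \cite{CCGIK,NM}, and here the failure is computational as well.

\begin{theorem}[No converse for barcodes]\label{thm:barcode}
Fix integers $n,c\ge1$. Given a PL function $\hf$ on $[0,1]^n$ and a barcode $D$ with $N$ bars, it is NP-hard to distinguish $\rho(\hf,D)\le 2^{-N^c}$ from $\rho(\hf,D)\ge1$. This remains true if $D$ is promised to be within bottleneck distance $2^{-N^c}$ of the barcode of $\hf$.
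\end{theorem}

To our knowledge, realization of prescribed Reeb graphs with optimal error was previously known only on surfaces, and not in terms of $\dU$. Bauer, Lange and Wardetzky \cite{BLW}, following \cite{EMP}, remove all features of low persistence with optimal error. The closest earlier result is due to Di Fabio and Landi \cite{DL}. For simple Morse functions on a closed orientable surface, they identify $\dNP$ with an edit distance, which is an infimum over sequences of moves among the Reeb graphs of that surface. Theorem~\ref{thm:sphere} shows that in genus zero this infimum is $\dFC$. Buchin, Ophelders and Speckmann \cite{BOS} proved that computing $\dNP$ on the sphere is NP-hard, and they bound it from below using matchings of contour trees similar to the couplings used here. Without control of the error, the realization of graphs as Reeb graphs on a given manifold is well understood \cite{MS,Gelbukh,Michalak}.

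Our proof uses two known ideas. One is to cut a straight-line homotopy of functions into elementary changes of the Reeb graph \cite{DL,BLM}. The other is to realize elementary changes on a manifold \cite{DL,Michalak}. The obstacle to combining them is that a manifold cannot always follow the birth of a cycle. We run the homotopy on a nearly optimal coupling $Z\subseteq F\times G$ and observe that $Z$ has no more homology than $F$. If $Z$ is chosen anew whenever a cycle dies, then no cycle is ever born. We do not obtain an efficient algorithm, and we do not determine which short cycles can be created without handles when $\beta_1(M)>0$.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and its hypotheses are examined in Section~\ref{sec:tight}. Theorems~\ref{thm:sphere}, \ref{thm:fixed} and~\ref{thm:barcode} are proved in Sections~\ref{sec:sphere}, \ref{sec:fixed} and~\ref{sec:barcode}.

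\section{Preliminaries}

All maps are continuous, polyhedra and graphs are compact, and homology has rational coefficients unless it is used to define a barcode. We write $\|\cdot\|$ for the uniform norm and $[t\pm r]$ for $[t-r,t+r]$. A \emph{distance} is a pseudometric. For PL topology we refer to \cite{RS}.

\begin{definition}[Reeb graph]
A \emph{Reeb graph} $(F,f)$ is a finite connected graph $F$, possibly a point, with a function $f\colon F\to\R$ that is affine and non-constant on each edge. Isomorphisms are value-preserving homeomorphisms. A \emph{cycle} is an embedded circle, and a \emph{contour tree} is a Reeb graph without cycles. The \emph{height} of a connected subset $A\subseteq F$ is the length of $f(A)$.
\end{definition}

Up to isomorphism, these are the compact Reeb graphs of \cite{BBF}.

\begin{definition}[Reeb quotient]
For $\hf\colon X\to\R$, let $\Rr\hf$ be the quotient of $X$ by the connected components of the level sets of $\hf$, together with the function determined by $\hf$. We say that $\hf$ \emph{induces} $F$ if $\Rr\hf\cong F$.
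\end{definition}

A map between compact Hausdorff spaces is \emph{monotone} if it is surjective with connected fibers. If $q\colon X\to F$ is monotone and $(F,f)$ is a Reeb graph, then $f\circ q$ induces $F$. We use the following standard facts.

\begin{enumerate}
\item[(M1)] Under a quotient map with connected fibers, closed connected sets have connected preimages. Under a monotone map, all connected sets do. (In both cases the restriction over the set is again a quotient map.) In particular, monotone maps are closed under composition.
\item[(M2)] For a continuous function $\hf$ on a connected polyhedron, $\Rr\hf$ is compact Hausdorff \cite{Whyburn}. If $\hf$ is PL, then $\Rr\hf$ is a Reeb graph and the quotient map is PL.
\item[(M3)] A monotone map between polyhedra induces a surjection on $H_1$. If its fibers are trees, it induces an isomorphism. This is the Vietoris--Begle theorem \cite[Section 6.9]{Spanier}.
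\end{enumerate}

A monotone PL map $c\colon\Gamma'\to\Gamma$ of graphs is called a \emph{contraction}. After subdivision, it contracts disjoint connected subgraphs to vertices and maps the remaining edges bijectively to edges. The kernel of $c_*$ on $H_1$ is spanned by the cycles in the fibers, and
\begin{equation}\label{eq:euler}
\beta_1(\Gamma')=\beta_1(\Gamma)+\sum_{v}\beta_1(c^{-1}(v)).
\end{equation}
The \emph{cost} of a contraction $c\colon(F',f')\to(F,f)$ of Reeb graphs is $\|f\circ c-f'\|$.

\begin{definition}[Universal distance \cite{BLM,BBF}]
The \emph{universal distance} $\dU(F,G)$ is the infimum of $\|\hf-\hg\|$ over all spaces $X$ and all functions $\hf,\hg\colon X\to\R$ inducing $F$ and $G$. We use the same definition for Reeb quotients that are not finite graphs.
\end{definition}

\begin{definition}[Functional contortion distance \cite{BBF}]
The distance $\dFC(F,G)$ is the infimum of all $\delta$ for which there are maps $\phi\colon F\to G$ and $\psi\colon G\to F$ with the following properties. For each $x\in F$, the points $x$ and $\psi(\phi(x))$ lie in one component of $f^{-1}[g(\phi(x))\pm\delta]$. For each $y\in G$, the points $y$ and $\phi(\psi(y))$ lie in one component of $g^{-1}[f(\psi(y))\pm\delta]$.
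\end{definition}

All we need about $\dFC$ is the following result.

\begin{theorem}[{\cite[Theorem 2]{BBF}}]\label{thm:BBF}
For contour trees $F$ and $G$ we have $\dFC(F,G)=\dU(F,G)$.
\end{theorem}

\section{Realizing Reeb graphs by perturbations}\label{sec:main}

We first express $\dU$ through polyhedra in $F\times G$, and then turn such a polyhedron into a zigzag of contractions. After that we show how a function on a manifold can follow the zigzag.

\subsection{Couplings}

A \emph{coupling} of Reeb graphs $F$ and $G$ is a subcomplex $Z$ of the product of subdivisions of $F$ and $G$ such that both projections $Z\to F$ and $Z\to G$ are monotone. The \emph{cost} of a relation $R\subseteq F\times G$ is $\sup_{(x,y)\in R}|f(x)-g(y)|$.

\begin{lemma}\label{lem:relation}
Let $R\subseteq F\times G$ be a relation of cost at most $\delta$. Suppose that $R(A)$ and $R^{-1}(B)$ are non-empty and connected for all non-empty closed connected sets $A\subseteq F$ and $B\subseteq G$. Then for every $\eps>0$ there is a coupling of cost at most $\delta+2\eps$.
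\end{lemma}

\begin{proof}
Subdivide $F$ and $G$ into edges of height at most $\eps$, treating a one-point graph as a degenerate edge. Let $Z$ be the union of all products $e\times e'$ of closed edges that meet $R$. Its cost is at most $\delta+2\eps$. For $x\in F$, let $A$ be the union of the closed edges containing $x$. The fiber of $Z$ over $x$ is the union of the closed edges of $G$ that meet the non-empty connected set $R(A)$. It is therefore non-empty and connected. The same argument applies to the fibers over $G$.
\end{proof}

\begin{lemma}\label{lem:coupling}
\begin{enumerate}
\item[(a)] For Reeb graphs $F$ and $G$, the distance $\dU(F,G)$ is the infimum of the costs of their couplings.
\item[(b)] Let $\hf,\hf'\colon M\to\R$ and $\hg,\hg'\colon N\to\R$ be functions on connected polyhedra, where $\hf'$ and $\hg'$ are PL. Then
\[
\dU(\Rr\hf',\Rr\hg')\le\dU(\Rr\hf,\Rr\hg)+\|\hf-\hf'\|+\|\hg-\hg'\| .
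\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pullbacks of $f$ and $g$ to a coupling induce $F$ and $G$, so $\dU(F,G)$ is at most its cost. Conversely, suppose that two functions on a space $X$ induce $F$ and $G$. By (M1), the image of $X$ in $F\times G$ satisfies the hypothesis of Lemma~\ref{lem:relation}.

(b) Given functions on a space $X$ that induce $\Rr\hf$ and $\Rr\hg$, let $R$ be the composite relation
\[
\Rr\hf'\leftarrow M\to\Rr\hf\leftarrow X\to\Rr\hg\leftarrow N\to\Rr\hg'.
\]
Start with a non-empty closed connected set at either end. The first two steps produce a compact connected set, which is closed by (M2). By (M1), the remaining four steps preserve connectedness. So Lemma~\ref{lem:relation} applies to $R$. The cost of $R$ is at most the sum of the uniform distances on $M$, $X$ and $N$.
\end{proof}

\subsection{Straight lines and contractions}

The next lemma is a form of the construction in \cite[Section 5]{BLM}. We include a short proof that gives the costs we need.

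\begin{lemma}\label{lem:zigzag}
Let $h_0,h_1$ be PL functions on a connected polyhedron $Z$, and let $L=\|h_0-h_1\|$. Let $(F_t,f_t)$ be the Reeb graph of $h_t=(1-t)h_0+th_1$. There is a partition $0=t_0<\dots<t_m=1$ such that for each $i$ there is a contraction
\[
F_{t_{i-1}}\to F_{t_i}\qquad\text{or}\qquad F_{t_i}\to F_{t_{i-1}}
\]
of cost at most $(t_i-t_{i-1})L$.
\end{lemma}

\begin{proof}
It suffices to show that for each $t$, and all $s$ close enough to $t$, there is a contraction $F_s\to F_t$ of cost at most $\eta=|s-t|L$. Indeed, the set of $\tau$ for which $[0,\tau]$ has a partition of the required kind then contains its supremum, and this supremum is $1$.

Triangulate $Z$ so that $h_0$ and $h_1$ are affine on simplices. For an interval $I$, the set $h_s^{-1}(I)$ meets each simplex in a convex set. So the components of $h_s^{-1}(I)$, and hence those of $f_s^{-1}(I)$, correspond to the components of the poset of simplices $\sigma$ with $h_s(\sigma)\cap I\ne\emptyset$. This correspondence is compatible with inclusions of intervals.

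Let $a_1<\dots<a_r$ be the values of $h_t$ at the vertices. Take $s$ so close to $t$ that the intervals $A_j=[a_j\pm\eta]$ are disjoint, and let $B_j$ be the open gap between $A_j$ and $A_{j+1}$. If $h_t(\sigma)=[a_k,a_l]$, then the endpoints of $h_s(\sigma)$ lie in $A_k$ and $A_l$. Therefore:
\begin{itemize}
\item $h_s(\sigma)$ meets $A_j$ if and only if $a_j\in h_t(\sigma)$;
\item $h_s(\sigma)$ contains $B_j$ if $[a_j,a_{j+1}]\subseteq h_t(\sigma)$, and is disjoint from $B_j$ otherwise.
\end{itemize}
Hence the components of $f_s^{-1}(A_j)$ correspond bijectively to the points of $f_t^{-1}(a_j)$. Moreover, $f_s^{-1}(B_j)$ consists of open edges, which correspond bijectively to the open edges of $F_t$ over $(a_j,a_{j+1})$. These bijections respect incidence, because in both graphs incidence is given by the same inclusion of posets.

Contract each component of $f_s^{-1}(A_j)$ to the corresponding point, and map each edge over $B_j$ affinely onto the corresponding edge. This is a contraction, and it changes values by at most $\eta$.
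\end{proof}

\subsection{Lifting contractions to manifolds}

A \emph{pinch} is a map $M\mathbin{\#}(S^1\times S^{n-1})\to M$, where the sum is formed in a ball in the interior of $M$. It is the identity outside the ball, collapses the punctured new summand to a point, and is a homeomorphism over the complement of that point. A \emph{stabilization} is a finite composition of pinches. Stabilizations are monotone, and their domains are admissible if $M$ is.

\begin{lemma}\label{lem:lift}
Let $M$ be admissible, let $q\colon M\to\Gamma$ be a monotone PL map to a metrized graph, and let $c\colon\Gamma'\to\Gamma$ be a contraction. For every $\eps>0$ there are a stabilization $\pi\colon M'\to M$ and a monotone PL map $q'\colon M'\to\Gamma'$ such that $c\circ q'$ is uniformly $\eps$-close to $q\circ\pi$. If all fibers of $c$ are trees, one can take $M'=M$ and $\pi=\mathrm{id}$.
\end{lemma}

\begin{proof}
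The map $c$ is a composition of contractions of single edges. If its fibers are trees, none of these edges is a loop. By uniform continuity, the conclusion is preserved under composition. So we may assume that $c$ contracts one edge $e$ to a vertex $v$. Let $n=\dim M$.

\emph{Thickening the fiber over $v$.} Subdivide so that $q$ is simplicial. Let $S$ be a small closed star around $v$, with one endpoint $y_i$ in the interior of each edge at $v$. A simplicial map is a product over the interior of an edge. Hence $N=q^{-1}(S)$ is a compact PL $n$-manifold, whose frontier in $M$ consists of the disjoint, properly embedded hypersurfaces $L_i=q^{-1}(y_i)$. By (M1), $N$ and all $L_i$ are connected.

Compose $q$ with a contraction $\Gamma\to\Gamma$ that is $\eps$-close to the identity, sends $S$ to $v$, and is injective elsewhere. We may thus assume that $N=q^{-1}(v)$, and we will achieve $c\circ q'=q\circ\pi$ exactly. Outside $N$, put $q'=c^{-1}\circ q$. This extends continuously to each $L_i$, sending it to the endpoint of $e$ at which the $i$-th edge is attached. It remains to extend $q'$ to a monotone PL map from $N$, or from a stabilization of $N$, onto $e$.

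\emph{Case 1: $e$ has distinct endpoints $u$ and $w$.} In $N$, choose disjoint collars of those $L_i$ that are sent to $u$, and an interior ball $B$ disjoint from them. Join $B$ to each collar by a thin tube, keeping the tubes disjoint. For $n\ge3$ this is possible by general position. For $n=2$, the manifold $M$ is closed, so the $L_i$ are boundary circles of $N$. The tubes can then be chosen one after another, since an arc between different boundary components does not separate a surface.

Let $N_u$ be the union of the ball, the tubes and the collars. It is connected. Its frontier $P$ in $N$ is the connected sum of $\partial B$ with parallel copies of the chosen $L_i$, and so $P$ is connected as well. (For $n=2$, it is a connected sum of circles, hence a circle.) The closure $N_w$ of $N\setminus N_u$ contains the other $L_i$. It is connected, because each of its components meets $P$.

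Choose a thin bicollar $P\times[0,1]$ disjoint from all $L_i$, and map it onto $e$ by the second coordinate. Send the rest of $N_u$ to $u$ and the rest of $N_w$ to $w$. Every fiber of this map is homeomorphic to $P$, $N_u$ or $N_w$, so the map is monotone.

\emph{Case 2: $e$ is a loop.} Form the connected sum with $S^1\times S^{n-1}$ inside $N$, and let $\pi$ be the pinch. Map a bicollar of a non-separating sphere in the new summand once around $e$. Its complement in $N\mathbin{\#}(S^1\times S^{n-1})$ is connected, and we send it to the vertex of $e$.
\end{proof}

We will use the lemma as follows. Let $\hf=f\circ q$ be a PL function on $M$ inducing $F$, and let $\eps>0$.

\begin{enumerate}
\item[(S1)] Given a contraction $c\colon F\to F'$ of cost $\eta$, the PL function $f'\circ c\circ q$ induces $F'$ and is within $\eta$ of $\hf$.
\item[(S2)] Given a contraction $c\colon F'\to F$ of cost $\eta$, Lemma~\ref{lem:lift} yields a PL function $f'\circ q'$ that induces $F'$ and is within $\eta+\eps$ of $\hf\circ\pi$. If $\beta_1(F')\le\beta_1(F)$, then the fibers of $c$ are trees by \eqref{eq:euler}, and no stabilization is needed.
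\end{enumerate}

\subsection{Paths that create no cycles}

\begin{proposition}\label{prop:PL}
Let $M$ be admissible, and let $\hf\colon M\to\R$ be a PL function inducing $F$. Suppose that $\dU(F,G)<\delta$ and that every cycle of $G$ has height at least $2\delta$. Then there is a PL function $\hg\colon M\to\R$ inducing $G$ with $\|\hf-\hg\|<\delta$.
\end{proposition}

\begin{proof}
We use induction on $b=\beta_1(F)$, for all $\hf$ and $\delta$ simultaneously. By Lemma~\ref{lem:coupling}, there is a coupling $Z\subseteq F\times G$ of cost $L<\delta$. Fix $0<\eps<\delta-L$.

The fiber of $Z$ over $x\in F$ is a connected subgraph of $g^{-1}[f(x)\pm L]$. Its height is less than $2\delta$, so it is a tree. By (M3), we get $\beta_1(Z)=b$. Apply Lemma~\ref{lem:zigzag} to the pullbacks $h_0$ of $f$ and $h_1$ of $g$ to $Z$. Then $F_0=F$ and $F_1=G$. Every $F_t$ is a monotone image of $Z$, so
\[
\beta_1(F_t)\le b\qquad\text{for all }t\in[0,1].
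\]

Let $j$ be the first index with $\beta_1(F_{t_j})<b$, or let $j=m$ if there is none. For $1\le i\le j$ we have $\beta_1(F_{t_i})\le b=\beta_1(F_{t_{i-1}})$. Whichever direction the $i$-th contraction has, (S1) or (S2) therefore lets us pass from $F_{t_{i-1}}$ to $F_{t_i}$ without changing $M$. Allowing an error of $\eps/m$ in each step, we obtain a PL function $\hat h\colon M\to\R$ that induces $F_{t_j}$ and satisfies
\[
\|\hf-\hat h\|\le t_jL+\eps .
\]

If $j=m$, then $\hg=\hat h$ is as required. This is always the case when $b=0$. Otherwise, put $\delta'=\delta-t_jL-\eps$. The functions $h_{t_j}$ and $h_1$ on $Z$ show that
\[
\dU(F_{t_j},G)\le(1-t_j)L<\delta'.
\]
Every cycle of $G$ has height at least $2\delta'$, and $\beta_1(F_{t_j})<b$. By induction, there is a PL function $\hg$ inducing $G$ with $\|\hat h-\hg\|<\delta'$. Hence $\|\hf-\hg\|<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
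Let $d=\dU(\Rr\hf,G)$ and $\delta>d$. Choose a PL function $\hf'$ with $\eps:=\|\hf-\hf'\|<(\delta-d)/2$. Lemma~\ref{lem:coupling}(b), applied with $N=G$, gives
\[
\dU(\Rr\hf',G)\le d+\eps<\delta-\eps .
\]

(a) The inequality $\rho(\hf,G)\ge d$ holds by the definition of $\dU$. Since $G$ has finitely many cycles, all of them have height at least $2\delta$ once $\delta$ is close enough to $d$. Proposition~\ref{prop:PL} then gives a PL function $\hg$ inducing $G$ with $\|\hf'-\hg\|<\delta-\eps$. Thus $\rho(\hf,G)<\delta$, and we let $\delta$ tend to $d$.

(b) Choose a coupling of $\Rr\hf'$ and $G$ of cost less than $\delta-\eps$, and apply Lemma~\ref{lem:zigzag} to it. Follow the entire zigzag by (S1) and (S2), stabilizing where necessary and keeping the errors sufficiently small. The result is a PL function $\hg$ inducing $G$ with $\|\hf'\circ\pi-\hg\|<\delta-\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
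By (M3), every Reeb graph induced on $M$ is a contour tree. Now combine stability, Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:BBF}.
\end{proof}

\section{Tightness of the hypotheses}\label{sec:tight}

The first example shows that ``greater than'' cannot be replaced by ``at least'' in Theorem~\ref{thm:main}(a).

\begin{example}[Short cycles]
Let $F$ be the segment $[-2,2]$. Let $G$ be obtained from it by replacing $[-1,1]$ with two parallel edges. Contracting the cycle to the point $0$ gives a contraction $G\to F$ of cost $1$. So the cycle has height $2\ge2\dU(F,G)$. The segment $F$ is induced by a height function $\hf$ on $S^n$, for any $n\ge2$. By (M3), no function on $S^n$ induces $G$, and so $\rho(\hf,G)=\infty$.
\end{example}

The second example shows that surfaces with boundary cannot be included, even for contour trees and even up to a constant factor.

\begin{example}[The square]
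Let $\hf(x,y)=|x|-|y|$ on $[-1,1]^2$. Its contour tree $F$ has a central vertex at level $0$, two edges going up to level $1$, and two edges going down to level $-1$. For $0<\eta<1$, let $G$ be obtained by replacing the central vertex with an edge from level $-\eta$ to level $\eta$. The upper edges are attached at its top and the lower edges at its bottom. Then $\dU(F,G)\le\eta$.

Suppose that $\hg$ induces $G$ and $\|\hf-\hg\|<1$. By (M1), the open sets $\{\hg>0\}$ and $\{\hg<0\}$ are connected, hence path-connected. The first contains $(\pm1,0)$ and the second contains $(0,\pm1)$. This gives two disjoint paths joining the two pairs of opposite sides of the square, which is impossible. Therefore $\rho(\hf,G)\ge1$.
\end{example}

\section{Relating natural pseudo-distance and functional contortion distance}\label{sec:sphere}

Theorem~\ref{thm:main} moves one function until it has the contour tree of the other. On the sphere, the remaining difference can be absorbed by a homeomorphism.

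\begin{lemma}\label{lem:same}
If PL functions $\hg,\hg'\colon S^2\to\R$ induce the same contour tree $G$, then $\dNP(\hg,\hg')=0$.
\end{lemma}

\begin{proof}
Write $\hg=g\circ q$ and $\hg'=g\circ q'$ with monotone PL maps $q$ and $q'$, and let $\eps>0$. Choose a finite set $Y\subset G$ such that every component of $G\setminus Y$ has height less than $\eps$. We choose $Y$ to avoid the vertices of subdivisions that make $q$ and $q'$ simplicial.

For $y\in Y$, the fibers $q^{-1}(y)$ and $q'^{-1}(y)$ are circles. Orient each as the boundary of the side on which the function is smaller, and fix an orientation-preserving homeomorphism between them.

Let $T$ be the closure of a component of $G\setminus Y$. Then $q^{-1}(T)$ and $q'^{-1}(T)$ are compact connected planar surfaces, each with one boundary circle for every point of $T\cap Y$. The chosen homeomorphisms of these circles respect the boundary orientations. By the classification of surfaces, they extend to a homeomorphism $q^{-1}(T)\to q'^{-1}(T)$. These extensions glue to a homeomorphism $\varphi$ of $S^2$ with $\|\hg-\hg'\circ\varphi\|\le\eps$.
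\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Since $\hg\circ\varphi$ has the same Reeb quotient as $\hg$, we have $\dU(\Rr\hf,\Rr\hg)\le\dNP(\hf,\hg)$. For the reverse inequality, Lemma~\ref{lem:coupling}(b) allows us to assume that both functions are PL. Then $G=\Rr\hg$ is a contour tree. For any $\delta>\dU(\Rr\hf,G)$, Theorem~\ref{thm:main}(a) gives a PL function $\hg'$ inducing $G$ with $\|\hf-\hg'\|<\delta$. By Lemma~\ref{lem:same},
\[
\dNP(\hf,\hg)\le\|\hf-\hg'\|+\dNP(\hg',\hg)<\delta .
\]
The statement about $\dFC$ follows from Theorem~\ref{thm:BBF}.

Every contour tree is induced by a PL function on $S^2$, by Lemma~\ref{lem:lift} with $\Gamma$ a point. PL functions are dense among continuous functions. It remains to see that $\dNP$ is complete. Any Cauchy sequence has a subsequence whose consecutive distances are summable. Reparametrizing its terms one after another makes it uniformly Cauchy, so it has a continuous limit.
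\end{proof}

The homeomorphism obtained in this way need not follow the coupling from which the proof starts. Only the optimal values agree.

\section{Universality on a fixed domain}\label{sec:fixed}

Fix an admissible manifold $M$. Let $k$ be the largest first Betti number of a Reeb graph induced by a PL function on $M$; it is finite by (M3). For closed smooth manifolds, $k$ is the corank of the fundamental group \cite{Gelbukh,Michalak}, but we do not need this.

The Reeb graphs induced by PL functions on $M$ are exactly those with $\beta_1\le k$. To see this, note that a graph with $\beta_1=k$ contracts onto a wedge of $j$ circles for every $j\le k$. Hence $M$ has a monotone PL map onto each such wedge. Any connected graph with $\beta_1=j$ contracts onto this wedge along a spanning tree, and Lemma~\ref{lem:lift} applies.

The distance $d_M$ is the supremum of all $M$-stable distances on these graphs. It is itself $M$-stable, and $\dU\le d_M$.

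\subsection{The inequality $d_M\le2\dU$}

Let $c\colon F'\to F$ be a contraction with $\beta_1(F')\le k$, and choose a monotone PL map $q\colon M\to F'$. The functions $f'\circ q$ and $f\circ c\circ q$ show that $d_M(F',F)$ is at most the cost of $c$. Together with Lemma~\ref{lem:zigzag}, this gives the following, for PL functions $h_0,h_1$ on any connected polyhedron:
\begin{equation}\label{eq:path}
\text{if }\beta_1(\Rr h_t)\le k\text{ for all }t\in[0,1],\text{ then }\ d_M(\Rr h_0,\Rr h_1)\le\|h_0-h_1\| .
\end{equation}

Let $F$ and $G$ be Reeb graphs with $\beta_1\le k$. Let $Z$ be a coupling of cost $L$, and let $\hf,\hg\colon Z\to\R$ be the pullbacks of $f$ and $g$.

If $k=0$, then $F$ and $G$ are trees, and $\beta_1(Z)=0$ by (M3). So \eqref{eq:path} gives $d_M(F,G)\le L$. Hence $d_M=\dU=\dFC$ in this case.

In general we pass through a thickening of $Z$, in the spirit of the smoothing in \cite{dSMP}. Consider the polyhedron
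\[
W=\{(z,r)\in Z\times\R\mid r\text{ lies between }\hf(z)\text{ and }\hg(z)\},
\]
and let $H$ be the Reeb graph of the function $(z,r)\mapsto r$. Put $h_t(z,r)=(1-t)\hf(z)+tr$. Then $h_0$ induces $F$, the function $h_1$ induces $H$, and $\|h_0-h_1\|\le L$.

We claim that $\beta_1(\Rr h_t)\le k$ for all $t$. The space $W$ deformation retracts onto the graph $Z_0$ of $\hf$. By (M3), the map $Z_0\to\Rr h_t$ is therefore surjective on $H_1$. On $Z_0\cong Z$ we have $h_t=\hf$, which is constant on the connected fibers of $Z\to F$. So the map $Z_0\to\Rr h_t$ factors through $F$. Hence $\beta_1(\Rr h_t)\le\beta_1(F)\le k$, as claimed.

Now \eqref{eq:path} gives $d_M(F,H)\le L$. By symmetry, $d_M(G,H)\le L$. Taking the infimum over $Z$, we obtain $d_M(F,G)\le2\dU(F,G)$.

\subsection{Tightness of the constant}

Suppose that $k\ge1$. Start with the segment $[-2,12]$. Let $F$ be obtained by replacing $[-1,1]$ with $k+1$ parallel edges, and let $G$ be obtained by doing the same to $[9,11]$. Let $\Theta$ be the graph with both replacements.

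There is a contraction $\Theta\to F$ of cost $1$ that sends the upper bundle of edges to the point $10$ and changes values only over $[8,12]$. Similarly, there is a contraction $\Theta\to G$ of cost $1$ that sends the lower bundle to $0$ and changes values only over $[-2,2]$. The pullbacks of $f$ and $g$ to $\Theta$ differ by at most $1$, so $\dU(F,G)\le1$.

We show that $d_M(F,G)\ge2$. The idea is that on $M$ the lower bundle must shrink away before the upper one can be complete. For a Reeb graph $(H,h)$ and a closed interval $I$, let $V_H(I)\subseteq H_1(H)$ be the image of $H_1(h^{-1}(I))$. Let $S_H(r)$ be the sum of the spaces $V_H(I)$ over all intervals of length $2r$. For $p\in\{0,10\}$ and $r\in[0,1]$, let $n^p_H(r)$ be the dimension of the image of $V_H([p\pm(2-r)])$ in $H_1(H)/S_H(r)$. This number is non-increasing in $r$. Define
\[
a^p(H)=\sup\bigl(\{0\}\cup\{r\in[0,1]\mid n^p_H(r)\ge k\}\bigr).
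\]

\begin{lemma}\label{lem:Lip}
If $c\colon H'\to H$ is a contraction of cost at most $\eta$, then $|a^p(H)-a^p(H')|\le\eta$.
\end{lemma}

\begin{proof}
Write $I^\eta$ for the interval $I$ extended by $\eta$ at both ends. We have
\[
c_*V_{H'}(I)\subseteq V_H(I^\eta),\qquad V_H(I)\subseteq c_*V_{H'}(I^\eta),\qquad \ker c_*\subseteq S_{H'}(\eta).
\]
The first inclusion is immediate. The second follows from (M3), applied to $c$ over $h^{-1}(I)$. The third holds because the fibers of $c$ have height at most $2\eta$. Consequently,
\[
c_*S_{H'}(r)\subseteq S_H(r+\eta)\qquad\text{and}\qquad c_*^{-1}S_H(r)\subseteq S_{H'}(r+\eta).
\]
Let $r+\eta\le1$ and $I=[p\pm(2-r-\eta)]$. Classes in $V_H(I)$ that are independent modulo $S_H(r+\eta)$ lift to classes in $V_{H'}(I^\eta)$ that are independent modulo $S_{H'}(r)$. Classes in $V_{H'}(I)$ that are independent modulo $S_{H'}(r+\eta)$ map to classes in $V_H(I^\eta)$ that are independent modulo $S_H(r)$. Thus $n^p_H(r+\eta)\le n^p_{H'}(r)$ and $n^p_{H'}(r+\eta)\le n^p_H(r)$, and the lemma follows.
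\end{proof}

Let $h_0,h_1$ be PL functions on $M$. By Lemmas~\ref{lem:zigzag} and~\ref{lem:Lip}, the non-negative functions $t\mapsto a^0(\Rr h_t)$ and $t\mapsto a^{10}(\Rr h_t)$ are Lipschitz with constant $\|h_0-h_1\|$. They are never both positive. Otherwise $\Rr h_t$ would have $k$ independent cycles over $[-2,2]$ and $k$ more over $[8,12]$, contradicting $\beta_1\le k$. Their difference is therefore Lipschitz with the same constant.

Putting $a=a^0-a^{10}$, we conclude that $(H,H')\mapsto|a(H)-a(H')|$ is an $M$-stable distance. Since $a(F)=1$ and $a(G)=-1$, we get $d_M(F,G)\ge2$. Together with $d_M\le2\dU$, this shows that $d_M(F,G)=2$ and $\dU(F,G)=1$. The proof of Theorem~\ref{thm:fixed} is complete.

\section{Failure of the converse for merge trees and barcodes}\label{sec:barcode}

The merge tree of a function records the components of its sublevel sets, and it is stable in the interleaving distance \cite{MBW}. It does not record which components separate which others, and this rules out a converse.

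\begin{example}[Merge trees]\label{ex:merge}
Let $M$ be admissible. By Lemma~\ref{lem:lift}, there is a monotone PL map $q\colon M\to[0,4]$. Let $\hf$ be the composition of $q$ with the linear interpolation of the values $-10,0,-20,0,-30$. Its merge tree has three branches, which meet at level $0$. For $0<\eta<1$, let $T$ be the merge tree in which the branches with minima $-10$ and $-30$ already meet at level $-\eta$. The two trees have interleaving distance at most $\eta$.

Suppose that $\hg$ has merge tree $T$ and $\|\hf-\hg\|\le1$. The set $\{\hg\le-5\}$ has three components, and it lies between $\{\hf\le-6\}$ and $\{\hf\le-4\}$. So its components contain $q^{-1}(0)$, $q^{-1}(2)$ and $q^{-1}(4)$, respectively. Their minima, being within $1$ of those of $\hf$, are $-10$, $-20$ and $-30$ in this order. Hence some component of $\{\hg\le-\eta\}$ contains $q^{-1}(0)$ and $q^{-1}(4)$ but avoids $q^{-1}(2)$. This is impossible, since $q^{-1}(2)$ separates the other two fibers.
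\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:barcode}]
We reduce from \textsc{Set Cover} \cite{Karp}. We are given non-empty sets $S_1,\dots,S_m$ with union $\{1,\dots,u\}$ and a number $1\le k\le m$. The question is whether $k$ of the sets cover $\{1,\dots,u\}$.

\emph{The instance.} The function $\hf$ depends only on the first coordinate. It interpolates an alternating sequence of minima and maxima, which begins and ends with a minimum. All minima have value $0$. They are grouped into $m$ consecutive blocks, separated by maxima of value $H=4u+4$. Block $j$ has $|S_j|+1$ minima, separated by maxima of values $4i$ for $i\in S_j$, in increasing order.

All bars of $\hf$ are born at $0$. One is infinite, $m-1$ die at $H$, and one dies at $4i$ for each pair $(i,j)$ with $i\in S_j$. Let $N$ be the number of bars, and put $\eta=2^{-N^c}$. The barcode $D$ has the same deaths. The following bars of $D$ are born at $0$: the infinite bar, $k-1$ of the bars dying at $H$, and one bar dying at $4i$ for each $i$. All other bars are born at $\eta$. The instance has polynomial size and satisfies the promise.

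\emph{A cover gives a small perturbation.} Suppose that the sets $S_j$, $j\in J$, form a cover, where $|J|=k$. For each $i$, choose $j(i)\in J$ with $i\in S_{j(i)}$. Keep the value $0$ at the leftmost minimum of each block in $J$. For each $i$, keep it also at the minimum immediately to the right of the maximum $4i$ in block $j(i)$. Raise all other minima to $\eta$.

In every block, the leftmost minimum is a lowest one, and the maxima increase from left to right. So each maximum inside a block ends the bar born at the minimum to its right. At level $H$ the $m$ blocks merge, and exactly $k$ of them have minimum $0$. The new function thus has barcode $D$, and $\rho(\hf,D)\le\eta$.

\emph{A perturbation gives a cover.} Suppose that $\hg$ has barcode $D$ and $\|\hf-\hg\|\le1$. Write $X_t$ and $Y_t$ for the closed sublevel sets of $\hf$ and $\hg$. For $0\le l\le u$, put $t_l=4l+2$ and consider the maps
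\[
\pi_0X_{t_l-1}\longrightarrow\pi_0Y_{t_l}\longrightarrow\pi_0X_{t_l+1}.
\]
Their composite is a bijection. The three sets have the same cardinality, because $D$ has the same deaths as the barcode of $\hf$ and all births are below $1$. So the first map is a bijection, and these bijections commute with the maps induced by increasing $l$. In particular, $\pi_0Y_{t_0}$ is identified with the set of minima of $\hf$.

Let $A$ be the image of $\pi_0Y_0$ in this set. The number of components of $X_{t_l-1}$ that contain a minimum from $A$ is the rank of $H_0(Y_0)\to H_0(Y_{t_l})$. This rank is the number of bars of $D$ born at $0$ and alive at $t_l$, which is $k+u-l$. For $l=u$ the components are the blocks, so $A$ meets exactly $k$ blocks.

For each $l\ge1$, the number drops between $l-1$ and $l$. Hence there are two minima in $A$ such that the highest maximum between them has value $4l$. They lie in a common block $j$, and $l\in S_j$. The $k$ blocks that meet $A$ therefore give a cover. If no cover exists, it follows that $\rho(\hf,D)\ge1$.
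\end{proof}

\end{document}
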